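# Optimal Copy Number of Quantum Support Vector Machines for Cross-Domain Classification of Entanglement

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many copies of a state a quantum support vector machine must process jointly to classify entanglement on every testing domain. The classifier must accept all separable states and reject all states at trace-norm distance at least $\varepsilon$ from them. For two qubits, four copies are optimal, and training in an arbitrarily small neighbourhood of one Werner state generalizes to the whole state space. For every other fixed bipartite or multipartite system, the optimal number is $\Theta(\log(1/\varepsilon))$. This improves exponentially on the earlier general bounds. We also show that the constant is exponential in the local dimension, because the separable set has a planar section that is a regular polygon with exponentially many sides. All results are analytical.

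## I. Introduction

Entanglement is the resource behind teleportation, dense coding and many protocols for key distribution. Recognizing it in mixed states is difficult, and machine learning has become a common approach. Lu *et al.* built a classifier from convex hulls of separable states [1]. Sanavio *et al.* trained support vector machines with polynomial kernels [2] and interpreted them as multi-copy entanglement witnesses, a notion due to Horodecki [3].

Sharma *et al.* [4] studied *cross-domain classification*, in which the testing states come from a different family than the training states. They trained a quantum support vector machine (QSVM) on the Werner states

$$\rho_W(p)=p|\psi\rangle\langle\psi|+(1-p)I/4 \tag{1}$$

of one Bell state $|\psi\rangle$, and observed accuracies of 82–94% on the other three Werner families. Their evidence is numerical and concerns selected two-qubit families. They left larger systems open.

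Guarantees for all states come from the theory of witnesses. Augusiak *et al.* found a four-copy observable that decides two-qubit separability [5]. In arbitrary bipartite dimensions, Fraser *et al.* recently constructed a complete hierarchy of polynomial witnesses [6]. Its $n$th level uses at least $n$ copies, with an error bound $O(\log n/n)$ in logarithmic fidelity. In fixed dimension, general approximation methods give a single separating polynomial of degree $O(1/\varepsilon)$ [7], or $O(\varepsilon^{-1/2}\log(1/\varepsilon))$ by the Chebyshev method of [8]. All general bounds known to us thus grow as a power of $1/\varepsilon$.

In this article, we study the least number $\kappa(\varepsilon)$ of copies with which one classifier accepts every separable state and rejects every state at distance at least $\varepsilon$ from separability. We obtain three results.

1. For two qubits, a four-copy QSVM trained only near $\rho_W(1/3)$ converges to an exact classifier on all states (Theorem 1).
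2. For every other fixed system, $\kappa(\varepsilon)=\Theta(\log(1/\varepsilon))$ (Theorem 2). This is our main result. A suitable training set of size polylogarithmic in $1/\varepsilon$ makes the QSVM attain it.
3. In local dimension $d$, order $\varepsilon^{-1/2}$ copies remain necessary until $\varepsilon$ is exponentially small in $d$ (Theorem 3).

Several ideas come from earlier work. Newman's rational approximation [9] was used to combine threshold functions in [10,8]. We extend that method to the separable set, whose defining polynomials have no margin. Lemma 1 is a continuous counterpart of Sherstov's lower bound for the intersection of two majorities [11], for which we give a direct proof. Our polygon is inspired by the short lifted descriptions of regular polygons in [12], and by the hiding of a computation from local marginals in [13]. The averaging in Section V is Minsky–Papert symmetrization [14].

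## II. Preliminaries

This section fixes the notation and collects the known facts that we use.

### A. Entanglement and distance from separability

A system has at least two parties, each of dimension at least two, and total dimension $D$. Let $\mathcal D$ be its set of states and $\mathcal S$ the set of fully separable states. Define

$$\delta(\rho)=\min_{\sigma\in\mathcal S}\|\rho-\sigma\|_1 .$$

Throughout, $0<\varepsilon\le1/2$. The letters $c,C$ denote positive constants that may change between lines and are absolute unless stated otherwise.

Let $\Gamma$ be the transposition of one party. Separable states have a positive partial transpose (PPT), and the converse holds in dimensions $2\times2$ and $2\times3$ [15]. Since $\Gamma$ preserves the Hilbert–Schmidt norm,

$$\delta(\rho)\ge-\lambda_{\min}(\rho^\Gamma). \tag{2}$$

A two-qubit state is separable exactly when $\det\rho^\Gamma\ge0$ [5].

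The relative volume $V=\operatorname{vol}\mathcal S/\operatorname{vol}\mathcal D$ is positive [16]. For two parties, $I+X$ is separable whenever $X$ is Hermitian and $\|X\|_2\le1$ [17]. Hence $\mathcal S$ contains a copy of $\mathcal D$ scaled by $1/D$ about $I/D$, and $V\ge D^{-D^2}$.

By the theorems of Carathéodory and Tarski–Seidenberg, membership in $\mathcal S$ is determined by the signs of finitely many nonzero polynomials $P_1,\dots,P_s$. Let $\Delta$ bound their degrees. For a $d\times d$ system, one can take

$$s,\Delta\le2^{O(d^9)}. \tag{3}$$

Indeed, $\rho$ is separable exactly when $\|\rho-\sum_{j=1}^{d^4}x_jx_j^\dagger\otimes y_jy_j^\dagger\|_2^2=0$ has a solution. This equation has degree eight, with $a=4d^5$ quantified and $b<d^4$ free real variables. Quantifier elimination replaces it by a Boolean combination of sign conditions on $2^{O(ab)}$ polynomials of degree $2^{O(a)}$ [18, Theorem 14.16].

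### B. Quantum support vector machine

A SWAP test on $k$ copies of each of two states estimates the kernel

$$K_k(\rho,\sigma)=\operatorname{tr}(\rho^{\otimes k}\sigma^{\otimes k})=(\operatorname{tr}\rho\sigma)^k.$$

We treat kernel values as exact. A trained QSVM has the decision function

$$f(\rho)=\sum_i\alpha_iK_k(\rho_i,\rho)+b=\operatorname{tr}(W\rho^{\otimes k}),$$

with $W$ Hermitian. For the hard-margin machine, the separating hyperplane is the perpendicular bisector of a shortest segment joining the convex hulls of the two classes of training features $\rho_i^{\otimes k}$ [19].

Because $\operatorname{tr}\rho=1$, the functions $\operatorname{tr}(W\rho^{\otimes k})$ are exactly the real polynomials of degree at most $k$ on $\mathcal D$. The expected output of any circuit acting on $k$ copies of the testing state has this form.

We call $f$ **$\varepsilon$-universal** if

$$f>0\ \text{ on }\mathcal S,\qquad f(\rho)<0\ \text{ whenever }\delta(\rho)\ge\varepsilon .$$

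The **copy number** $\kappa(\varepsilon)$ is the least degree of an $\varepsilon$-universal polynomial. It counts the copies in one joint measurement, and not the repetitions needed to estimate its expectation. This model differs from the circuit of [4], which takes classical matrix entries as rotation angles.

## III. Framework

We now construct the testing families used in the lower bounds.

### A. Generating states near a corner of the separable set

For $u,v\in[-1,1]$, define the qubit–qutrit operator

$$\begin{aligned}\rho(u,v)=\tfrac1{12}\big[&I+3|00\rangle\langle00|+3|12\rangle\langle12|\\&+(1-u)(|00\rangle\langle11|+\text{h.c.})+(1-v)(|01\rangle\langle12|+\text{h.c.})\big].\end{aligned} \tag{4}$$

It is a state because $(1-u)^2,(1-v)^2\le4$. The eigenvalues of $12\rho(u,v)^\Gamma$ are $4,4,u,2-u,v,2-v$. The PPT criterion and Eq. (2) give

$$\rho(u,v)\in\mathcal S\ \text{ if }u,v\ge0,\qquad\delta(\rho(u,v))\ge-\tfrac1{12}\min(u,v). \tag{5}$$

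For three qubits, take instead

$$\rho(u,v)=\tfrac12\rho_W\!\left(\tfrac{1-u}3\right)\otimes|0\rangle\langle0|+\tfrac12\rho_W\!\left(\tfrac{1-v}3\right)\otimes|1\rangle\langle1| .$$

This state is fully separable for $u,v\ge0$. Transposing the second qubit produces the eigenvalues $u/8$ and $v/8$, so Eq. (5) holds again.

Every system other than two qubits contains one of these families, after embedding the local spaces and putting any remaining parties in fixed pure states.

### B. Generating states with random local phases

**Proposition 1.** *Let $L\ge2$, $M=2^L$ and $n=5L+10$. There is a real-affine family of PPT states $\rho(z)$, $|z|\le1$, on $\mathbb C^n\otimes\mathbb C^n$ that is separable exactly on the convex hull of the $M$th roots of unity. Moreover, if $\psi$ is an odd multiple of $\pi/M$ and*

$$h=\operatorname{Re}(e^{-i\psi}z)-\cos(\pi/M)>0,$$

*then $\delta(\rho(z))\ge cM^2h^2$.*

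The idea is to split the phase of $z$ into five random shares and double each share $L$ times. A matrix element sees at most four shares, so the intermediate powers of $z$ stay hidden.

*Proof.* **Construction.** In $\mathbb Z^5$, put $e_{12}=e_1+e_2$, $e_{34}=e_3+e_4$ and $\nu=e_{12}+e_{34}-e_5$. Label each local basis by

$$A=\{0,e_{12},e_{34},Me_{12},Me_{34}\}\cup\{2^je_i:0\le j\le L,\ 1\le i\le5\}.$$

Give $2^je_i$ the level $\ell=j$, give $0,e_{12},e_{34}$ level $0$, and give $Me_{12},Me_{34}$ level $L$. Let $\mu_a\propto2^{-\ell(a)/2}$ be a probability distribution on $A$. Each level has at most eight elements, so $\mu_a\ge c\,2^{-\ell(a)/2}$. Define

$$\langle ab|\rho(z)|a'b'\rangle=\sqrt{\mu_a\mu_b\mu_{a'}\mu_{b'}}\;\chi(a+b-a'-b'), \tag{6}$$

where $\chi(0)=\chi(\pm M\nu)=1$, $\chi(\nu)=z$, $\chi(-\nu)=\bar z$, and $\chi=0$ elsewhere. The trace is one.

Suppose that a signed sum of four elements of $A$ equals $m\nu\ne0$. Every nonzero element is supported on one of the coordinate groups $\{1,2\},\{3,4\},\{5\}$, and all three groups must occur. One of the first two therefore occurs exactly once. The corresponding element is $|m|e_{12}$ or $|m|e_{34}$, so

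$$|m|\in\{1,M\}. \tag{7}$$

**Positivity.** Group the pairs $(a,b)$ by $a+b$ modulo $\mathbb Z\nu$. This makes $\rho(z)$ block diagonal. No sum of two numbers in $\{1,M\}$ lies in $\{1,M\}$, so by Eq. (7) the sum $a+b$ takes at most two values in each block.

For $|z|=1$, each block therefore equals $ww^\dagger$. Here $w_{ab}=\sqrt{\mu_a\mu_b}$, multiplied by $z$ on the upper value if the two values differ by $\nu$. Convexity gives positivity for $|z|\le1$. Grouping by $a-b$ gives the same conclusion for $\rho(z)^\Gamma$.

**Separability on the polygon.** Let $\zeta^M=1$. Choose independent uniform phases $\phi_1,\dots,\phi_4$, and set

$$\phi_5=\phi_1+\dots+\phi_4-\arg\zeta,\qquad x_\phi=\sum_a\sqrt{\mu_a}\,e^{ia\cdot\phi}|a\rangle .$$

For $w\in\mathbb Z^5$, the mean of $e^{iw\cdot\phi}$ is $\zeta^m$ if $w=m\nu$, and zero if $w\notin\mathbb Z\nu$. Equation (7) then gives

$$\rho(\zeta)=\mathbb E\big[x_\phi x_\phi^\dagger\otimes x_\phi x_\phi^\dagger\big]. \tag{8}$$

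Thus $\rho(z)$ is separable on the whole polygon.

**Two observables.** Let $\mathcal T$ consist of the following triples:

- $(2^je_i,2^je_i,2^{j+1}e_i)$ for $0\le j<L$ and $1\le i\le5$;
- $(e_1,e_2,e_{12})$, $(e_3,e_4,e_{34})$, and their multiples by $M$;
- $(Me_{12},Me_{34},Me_5)$.

For unit vectors $x,y$, write $\xi_a=x_a/\sqrt{\mu_a}$ and $\eta_a=y_a/\sqrt{\mu_a}$. Put $X=\xi_{e_{12}}\eta_{e_{34}}$ and $Y=\xi_{e_5}\eta_0$, both bounded by absolute constants. Define

$$\begin{aligned}E={}&1-|\langle y|x\rangle|^2+\sum_{a\in A}3^{-\ell(a)}|\xi_a\bar\eta_a-\xi_0\bar\eta_0|^2+\sum_{(a,b,a')\in\mathcal T}3^{-\ell(a')}|\xi_a\eta_b-\xi_{a'}\eta_0|^2,\\G={}&\operatorname{Re}(e^{-i\psi}X\bar Y)-\tfrac12\cos(\pi/M)\,(|X|^2+|Y|^2).\end{aligned}$$

These are the expectations in $x\otimes y$ of Hermitian operators $\hat E,\hat G$. Each level $j$ contributes boundedly many terms of norm $O(2^j3^{-j})$ to $\hat E$. Hence $\|\hat E\|,\|\hat G\|\le C$.

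On the vectors in Eq. (8), we have $E=0$, $|X|=|Y|=1$ and $X\bar Y=\zeta$. The roots of unity affinely span the plane, so

$$\operatorname{tr}\hat E\rho(z)=0,\qquad\operatorname{tr}\hat G\rho(z)=h. \tag{9}$$

**A bound for product vectors.** We claim that

$$G\le C\sqrt E/M. \tag{10}$$

If $XY=0$, then $G\le0$. Otherwise let $\theta=\arg(X\bar Y)$, and let $\vartheta\le\pi/M$ be its distance from $(2\pi/M)\mathbb Z$. The angular distance from $\theta$ to $\psi$ is at least $\pi/M-\vartheta$. Therefore

$$G\le|X||Y|\,[\cos(\pi/M-\vartheta)-\cos(\pi/M)]\le C\vartheta/M .$$

It remains to show that $\vartheta\le C\sqrt E$. Fix a small absolute constant $c_0$. If $M\sqrt E\ge c_0$, this follows from $\vartheta\le\pi/M$. Otherwise $E_j:=3^{j/2}\sqrt E<c_0$ for all $j\le L$.

Choose the global phases so that $\langle y|x\rangle\ge0$ and $\xi_0\ge0$. This changes neither $E$ nor $X\bar Y$. Then $\|x-y\|^2\le2E$, and

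$$|\xi_a-\eta_a|\le CE_{\ell(a)},\qquad|\xi_a\bar\eta_a-\xi_0\bar\eta_0|\le c_0,\qquad\sum_a\mu_a\xi_a\bar\eta_a\in[1-E,1].$$

The last two relations give $\xi_a\bar\eta_a=1+O(c_0)$. With the first, they place all $|\xi_a|,|\eta_a|$ in $[1/2,2]$ when $c_0$ is small enough.

Put $\alpha_a=\arg\xi_a$, so $\alpha_0=0$, and work modulo $2\pi$. Then $\arg\eta_a=\alpha_a+O(E_{\ell(a)})$, and each triple in $\mathcal T$ gives

$$\alpha_a+\alpha_b-\alpha_{a'}=O(E_{\ell(a')}).$$

Since $\sqrt3<2$, the doubling triples yield

$$\alpha_{Me_i}-M\alpha_{e_i}=O\Big(\sum_{j=1}^L2^{L-j}E_j\Big)=O(M\sqrt E).$$

The remaining triples yield

$$\sum_{i=1}^4\alpha_{Me_i}-\alpha_{Me_5}=O(E_L),\qquad\theta=\sum_{i=1}^4\alpha_{e_i}-\alpha_{e_5}+O(\sqrt E).$$

Together these give $M\theta=O(M\sqrt E)$ modulo $2\pi$. Hence $\vartheta\le C\sqrt E$, which proves Eq. (10).

**Distance from separability.** Let $\sigma$ be a nearest separable state to $\rho(z)$, at distance $\delta$. Equation (9) gives $\operatorname{tr}\hat E\sigma\le C\delta$. Equation (10) and concavity of the square root then give

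$$h\le C\delta+\operatorname{tr}\hat G\sigma\le C\big(\delta+\sqrt\delta/M\big).$$

Thus $\delta\ge c\min(h,M^2h^2)$. Since $h\le1-\cos(\pi/M)<5/M^2$, we get $\delta\ge cM^2h^2$. Every point outside the polygon has $h>0$ for some $\psi$, which completes the proof. ∎

## IV. Analytical Results

We first treat two qubits and then turn to arbitrary systems.

### A. Cross-domain classification of two-qubit states

Let $g(\rho)=\det\rho^\Gamma$. The polynomials of degree at most four on $\mathcal D$ form a space of dimension $\binom{19}4=3876$. Fix a Euclidean norm on it with $\|g\|=1$.

**Theorem 1.** *Let $B\subset\mathcal D$ be a Hilbert–Schmidt ball of any positive radius centred at $\rho_W(1/3)$. Draw $N\ge2$ labelled training states independently and uniformly from $B$. With probability at least $1-\beta$, every polynomial $f$ of degree at most four and norm one that classifies them correctly satisfies*

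$$\max_{\rho\in\mathcal D}|f(\rho)-\det\rho^\Gamma|\le b_N:=C_B\frac{\log(N/\beta)}N, \tag{11}$$

*where $C_B$ depends only on $B$ and the norm. Moreover, $\kappa(\varepsilon)=4$ for all sufficiently small $\varepsilon$.*

*Proof.* Constants in this proof may depend on $B$ and the norm. Since $g(\rho_W(p))=(1-3p)(1+p)^3/256$, the gradient of $g$ is nonzero at the centre of $B$. Choose smooth coordinates $(w,t)$, with $t=g$, on a box $U\times[-t_0,t_0]$ inside $B$.

A polynomial of degree at most four that vanishes on $U\times\{0\}$ is a scalar multiple of $g$. To see this, homogenize it to a quartic on the 16-dimensional space of Hermitian matrices. It shares a 15-dimensional set of zeros with $\det X^\Gamma$, whereas coprime polynomials share a set of dimension at most 14. The determinant is irreducible, so it divides the quartic.

It follows that $\int_U|f_\perp(w,0)|\,dw$ is a norm on the orthogonal complement of $g$.

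Write a unit-norm $f$ as $ag+f_\perp$, and let $\operatorname{err}(f)$ be its error probability on $B$. Choose $\Lambda$ to bound both $|\partial_tf|$ and $|f|/t_0$ on the box, for all unit-norm $f$. For each $w$, the sign of $f(w,t)$ is constant on $|t|<|f_\perp(w,0)|/\Lambda$. It is therefore wrong on half of this interval. Integrating over $w$ gives

$$\operatorname{err}(f)\ge c\|f_\perp\|.$$

If $a\ge0$, then $\|f-g\|\le\sqrt2\|f_\perp\|$. If $a<0$, then either $\|f_\perp\|$ exceeds a fixed constant, or $f$ is so close to $-g$ that $\operatorname{err}(f)\ge1/2$. In every case,

$$\|f-g\|\le C\operatorname{err}(f).$$

For a class of VC dimension $m$, with probability at least $1-\beta$, all consistent classifiers have error $O((m\log N+\log(1/\beta))/N)$ [20]. Here $m\le3876$. Equivalence of norms gives Eq. (11).

By compactness, $g$ plus a small positive constant is $\varepsilon$-universal, so $\kappa(\varepsilon)\le4$. Suppose that degree three sufficed for arbitrarily small $\varepsilon$. A limit of normalized classifiers would be a nonzero polynomial of degree at most three that vanishes on $U\times\{0\}$. This is impossible, since $g$ has degree four. ∎

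The theorem applies to the hard-margin QSVM with kernel $K_4$, because $g$ almost surely separates the training set. The machine is given only labels, yet it recovers the witness of [5] and is correct on every state with $|\det\rho^\Gamma|>b_N$.

The shifted function $f+2b_N$ accepts all separable states and is $\varepsilon$-universal for large $N$. This covers the Werner, Horodecki and maximally entangled mixed states of [4], together with all other two-qubit states. The training domain is a small ball, where [4] used a line.

### B. Cross-domain classification beyond two qubits

**Theorem 2.** *For every system other than two qubits,*

$$\log_{64}\frac1{12\varepsilon}<\kappa(\varepsilon)\le Cs^2\Delta^3\log(2s)\,\log\frac{Ds\Delta}{V\varepsilon}. \tag{12}$$

*In particular, $\kappa(\varepsilon)=\Theta(\log(1/\varepsilon))$ for each fixed system.*

*Proof of the upper bound.* The polynomials $P_i$ may vanish far from the boundary of $\mathcal S$, so their signs cannot be approximated directly. We instead take a vote among slightly noisy versions of the input.

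**A reference state.** Normalize $\max_{\mathcal D}|P_i|=1$. The Brudnyi–Ganzburg inequality [21] states the following. If a polynomial $P$ has degree at most $\Delta$, and $Z$ has relative volume $r>0$ in a convex body $K\subset\mathbb R^n$, then

$$\sup_K|P|\le(4n/r)^\Delta\sup_Z|P|.$$

Put $\lambda_0=(V/(8D^2s))^\Delta$. Each set $\{|P_i|\le\lambda_0\}$ then has relative volume at most $V/(2s)$ in $\mathcal D$. These sets cannot cover $\mathcal S$, so some $\sigma_0\in\mathcal S$ has $|P_i(\sigma_0)|>\lambda_0$ for all $i$.

**Noisy inputs.** Put $T=4s\Delta$, $h=\varepsilon/(4T)$ and $\lambda=\lambda_0(h/2)^\Delta$. Define

$$\rho_t=(1-th)\rho+th\,\sigma_0,\qquad t=1,\dots,T.$$

If $\rho$ is separable, so is every $\rho_t$. If $\delta(\rho)\ge\varepsilon$, every $\rho_t$ is entangled, because $\|\rho_t-\rho\|_1\le\varepsilon/2$.

For each $i$, at most $\Delta$ indices $t$ have $|P_i(\rho_t)|<\lambda$. Otherwise, Lagrange interpolation along the segment from $\rho$ to $\sigma_0$ would give

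$$|P_i(\sigma_0)|\le(\Delta+1)h^{-\Delta}\lambda\le\lambda_0 .$$

Hence at least $3T/4$ indices are *good*, meaning that $|P_i(\rho_t)|\ge\lambda$ for all $i$.

**Rational signs.** Following Newman [9], set $J=\lceil\log_2(1/\lambda)\rceil$, $m=\lceil\log_9(6s)\rceil$ and

$$Q(x)=\prod_{j=0}^J(x+2^{-j})^{2m},\qquad R(x)=\frac{Q(x)-Q(-x)}{Q(x)+Q(-x)}.$$

On the real line, the denominator is positive and $|R|\le1$. For $\lambda\le x\le1$, every ratio $|x-2^{-j}|/(x+2^{-j})$ is at most one, and one of them is at most $1/3$. Since $R$ is odd,

$$|R(x)-\operatorname{sgn}x|\le2\cdot9^{-m}\le\frac1{3s}\qquad(\lambda\le|x|\le1).$$

**The vote.** Let $F:\{\pm1\}^s\to\{\pm1\}$ give the label, $+1$ for separable, as a function of the signs of the $P_i$. Assign arbitrary values to patterns that do not occur. The multilinear extension of $F$ to $[-1,1]^s$ is bounded by one and is 1-Lipschitz in each variable. Consider

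$$\Phi(\rho)=\frac1T\sum_{t=1}^TF\big(R(P_1(\rho_t)),\dots,R(P_s(\rho_t))\big).$$

Let $\rho$ be separable or satisfy $\delta(\rho)\ge\varepsilon$, with label $y=\pm1$. Each good term lies within $1/3$ of $y$, so

$$y\,\Phi(\rho)\ge\tfrac34\cdot\tfrac23-\tfrac14>0.$$

Multiply $\Phi$ by its $sT$ positive denominators. By multilinearity, the result is an $\varepsilon$-universal polynomial of degree at most $2m(J+1)\Delta sT$. Since $J=O(\Delta\log(Ds\Delta/(V\varepsilon)))$, the upper bound follows. ∎

The lower bound rests on the following lemma.

**Lemma 1.** *Let $p(u,v)$ have degree at most $q$ in each variable, and let $\gamma>0$. Suppose that $p>0$ on $[0,1]^2$, and that $p<0$ at all points of $[-1,1]^2$ with $\min(u,v)\le-\gamma$. Then $q>\log_{64}(1/\gamma)$.*

*Proof.* Suppose instead that $64^{-q}\ge\gamma$. For $0\le j\le q$, put

$$t_j=64^{-j},\qquad w_j=\frac{\sqrt{t_j}}{\prod_{l=0}^q(t_j+t_l)},\qquad\|Q\|_\pm=\sum_jw_j|Q(\pm t_j)|.$$

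For any polynomial $Q$ of degree at most $q$, Lagrange interpolation at the points $-t_j$ gives

$$w_i|Q(t_i)|\le\sum_j\frac{2\sqrt{t_it_j}}{t_i+t_j}\Big(\prod_{l\ne j}\frac{t_j+t_l}{|t_j-t_l|}\Big)w_j|Q(-t_j)|.$$

The first factor, summed over $i$, is at most $1+4\sum_{r\ge1}8^{-r}=11/7$. The product is at most $\exp\big(4\sum_{r\ge1}(64^r-1)^{-1}\big)\le e^{4/62}<1.07$. Applying this also to $Q(-t)$, we obtain

$$\|Q\|_\pm\le1.7\,\|Q\|_\mp. \tag{13}$$

Now take

$$Q(u)=\sum_jw_j[p(u,t_j)-p(u,-t_j)],\qquad H(u)=\|p(u,\cdot)\|_++\|p(u,\cdot)\|_-,$$

and let $S_\pm=\sum_iw_iH(\pm t_i)>0$. The sign conditions give $Q(t_i)=H(t_i)$.

At $u=-t_i$, they give $Q(u)=\|p(u,\cdot)\|_--\|p(u,\cdot)\|_+$. By Eq. (13), these two norms are within a factor $1.7$ of each other, so $|Q(-t_i)|\le\frac7{27}H(-t_i)$. Equation (13) in the first variable also gives $S_-\le1.7S_+$. Therefore

$$S_+=\|Q\|_+\le1.7\|Q\|_-\le1.7\cdot\tfrac7{27}S_-\le1.7^2\cdot\tfrac7{27}S_+<S_+,$$

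a contradiction. ∎

*Proof of the lower bound in Theorem 2.* Restrict an $\varepsilon$-universal polynomial to the affine family of Section III A. By Eq. (5), Lemma 1 applies with $\gamma=12\varepsilon$. ∎

### C. Analysing training and robustness

The next statement shows that the ordinary QSVM attains the copy number, and that no other measurement does better.

**Corollary 1.** *If $k\ge\kappa(\varepsilon)$, there is a training set of at most $2\binom{k+D^2-1}{k}$ states for which the hard-margin QSVM with kernel $K_k$ is $\varepsilon$-universal. If $k<\kappa(\varepsilon)$, there are an ensemble of separable states and an ensemble of states with $\delta\ge\varepsilon$ whose averages of $\rho^{\otimes k}$ are identical.*

*Proof.* Let $\mathcal C_+$ and $\mathcal C_-$ be the convex hulls of the features $\rho^{\otimes k}$ of the two classes. They are compact, so they are disjoint exactly when $k\ge\kappa(\varepsilon)$. A common point gives the two ensembles.

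If they are disjoint, take a closest pair $\Omega_\pm\in\mathcal C_\pm$. The features span an affine space of dimension $\binom{k+D^2-1}k-1$. By Carathéodory's theorem, each $\Omega_\pm$ is a mixture of at most $\binom{k+D^2-1}k$ features. Training on the corresponding states returns the perpendicular bisector of $\Omega_+$ and $\Omega_-$, which strictly separates $\mathcal C_+$ from $\mathcal C_-$. ∎

For a fixed system, $O((\log(1/\varepsilon))^{D^2-1})$ suitably chosen training states thus suffice for all testing domains at once. The corollary proves that this set exists, but gives no efficient way to find it.

Averaging an $\varepsilon$-universal polynomial over local unitaries preserves its signs on both classes and does not raise its degree. Exact invariance under local unitaries therefore costs no additional copies.

## V. Analysing the dependence on dimension

The constant in Theorem 2 is large. We now show that exponential growth is unavoidable.

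**Theorem 3.** *For a $d\times d$ system with $d\ge3$,*

$$c\min\Big\{\frac1{\sqrt\varepsilon},\ 2^{d/11}\log\frac1\varepsilon\Big\}\le\kappa(\varepsilon)\le C\min\Big\{\frac{d^4}{\sqrt\varepsilon},\ 2^{Cd^9}\Big\}\log\frac1\varepsilon. \tag{14}$$

*Proof of the upper bound.* The second term follows from Eqs. (3) and (12) and $V\ge D^{-D^2}$.

The first is the standard Chebyshev argument [8]. Let $\mathcal N$ be an $\varepsilon/4$-net of the operator-norm unit ball of Hermitian matrices, with $|\mathcal N|\le(9/\varepsilon)^{d^4}$. For $W\in\mathcal N$, put

$$l_W(\rho)=1+\operatorname{tr}W\rho-\max_{\sigma\in\mathcal S}\operatorname{tr}W\sigma .$$

On $\mathcal S$, we have $|l_W|\le1$. If $\delta(\rho)\ge\varepsilon$, norm duality gives some $W\in\mathcal N$ with $l_W(\rho)\ge1+\varepsilon/2$.

The Chebyshev polynomial $T_q$ is bounded by one on $[-1,1]$ and is at least $\frac12(1+\sqrt\varepsilon)^q$ on $[1+\varepsilon/2,\infty)$. Hence $|\mathcal N|+1-\sum_WT_q(l_W(\rho))^2$ is $\varepsilon$-universal for some $q=O(d^4\varepsilon^{-1/2}\log(1/\varepsilon))$. ∎

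*Proof of the lower bound.* For $d<40$, use Theorem 2 and $\kappa\ge1$. For $d\ge40$, let $M=2^L$ satisfy $4\le M\le M_d:=2^{\lfloor d/10\rfloor-2}$. Restrict the family of Proposition 1 to the circle

$$z=re^{i\theta},\qquad r=\frac{\cos(\pi/M)}{\cos(\pi/2M)}.$$

Let $\tau\in[0,\pi/M]$ be the distance from $\theta$ to the nearest odd multiple of $\pi/M$, and put $u=\cos M\theta=-\cos M\tau$. The largest value of $h$ over the sides of the polygon is

$$h=r[\cos\tau-\cos(\pi/2M)].$$

If $u\ge0$, then $h\le0$ and the state is separable. If $u<0$, then $\pi/2M-\tau=(\arcsin|u|)/M$, and

$$h\ge2r\sin\frac\pi{4M}\,\sin\frac{|u|}{2M}\ge\frac{c|u|}{M^2}.$$

Proposition 1 then gives $\delta(\rho(re^{i\theta}))\ge cu^2/M^2$.

Give the second party a flag qubit, and set

$$\varrho(\theta,\theta')=\tfrac12\rho(re^{i\theta})\otimes|0\rangle\langle0|+\tfrac12\rho(re^{i\theta'})\otimes|1\rangle\langle1|.$$

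This state fits in the system because $2(5L+10)\le d$. With $v=\cos M\theta'$, it is separable when $u,v\ge0$.

Project a nearest separable state locally onto either block and normalize. This shows that $\rho(re^{i\theta})$ and $\rho(re^{i\theta'})$ are each within $4\delta(\varrho)$ of a separable state. Consequently, for an absolute constant $C_1$,

$$\min(u,v)\le-C_1M\sqrt\varepsilon\quad\Longrightarrow\quad\delta(\varrho)\ge\varepsilon .$$

Let $f$ be $\varepsilon$-universal of degree $k$. Then $f(\varrho(\theta,\theta'))$ is a trigonometric polynomial of degree at most $k$ in each angle. Average it over $\theta\mapsto\pm\theta+2\pi j/M$, and independently over the same maps of $\theta'$.

These maps preserve $u$ and $v$, and hence the sign conditions. The average is even in each angle and contains only frequencies divisible by $M$. It is therefore a polynomial in $u,v$ of degree at most $\lfloor k/M\rfloor$ in each. With $Z=1/(64C_1\sqrt\varepsilon)$, Lemma 1 gives

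$$k\ge M\big(1+\log_{64}(Z/M)\big).$$

If $Z<4$, the theorem follows from $k\ge1$. If $4\le Z\le M_d$, choose $M\in(Z/2,Z]$ to get $k\ge Z/2$. If $Z>M_d$, choose $M=M_d$ to get

$$k\ge M_d\,\frac{1+\log_{64}Z}{1+\log_{64}M_d}\ge c\,2^{d/11}\log\frac1\varepsilon .\qquad∎$$

Taking $d=\lceil6\log_2(1/\varepsilon)\rceil$ gives $\kappa(\varepsilon)=\varepsilon^{-1/2}$ up to logarithmic factors. The exponent $1/2$ is thus optimal among bounds polynomial in $d$. For $d\ge40$, the proof uses only PPT states, so the lower bound persists when all testing states are promised to be PPT.

## VI. Analysis of classical machine learning models

When density matrices are supplied as classical data, $K_k$ is an ordinary polynomial kernel. All our results then hold for the classical support vector machine with that kernel.

In particular, Theorem 1 shows that a classical machine can classify across domains. The failures of the classical models reported in [4] therefore do not establish a general limitation of classical learning. A quantum device can evaluate the kernel directly on unknown states, but we claim no advantage in running time or in the total number of measurements.

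## VII. Conclusion

We determined the copy number of cross-domain entanglement classification for every fixed system, up to a factor depending on the system. At high accuracy, it is four for two qubits and $\Theta(\log(1/\varepsilon))$ otherwise, including all multi-qubit systems. The SWAP-test QSVM attains it with a suitable training set. For two qubits, random training states near a single Werner state suffice.

The coefficient of the logarithm for $d\times d$ systems lies between $2^{\Omega(d)}$ and $2^{O(d^9)}$, and its exact growth remains open. So do the efficient construction of the training sets and the trade-off between copies per measurement and repetitions. We have not treated the classification of discord.

## VIII. Data Availability

No data were generated and no simulations were performed.
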